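\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\newcommand{\ag}{\alpha_{s,g_1}}
\newcommand{\sla}[1]{{#1}\!\!\!/}

\begin{document}

\title{Determination of the analytic structure and infrared freezing of the
effective strong coupling constant $\ag(Q^2)$ to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{We determine how the effective coupling $\ag(Q^2)$ freezes. To all
orders of the hadronic loop expansion, it is holomorphic in the $Q^2$ plane
cut along $Q^2\le-\sigma_0$, with $\sigma_0=4m_\pi^2-m_\pi^4/M_N^2$. This
threshold is optimal: the cut starts with a pole, lying below the two-pion
threshold, whose residue we obtain exactly. The freezing is therefore
described by a series in $Q^2$ that converges for $Q<278$~MeV and no further.
A change of variable gives a parameterization that converges at every
spacelike $Q^2$. A truncation with one adjustable coefficient has the
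Gerasimov-Drell-Hearn slope and describes the Jefferson Lab data from 0.14 to
2.18~GeV.}
\end{abstract}

\maketitle

The perturbative coupling of Quantum Chromodynamics (QCD) has no meaning at
large distances, but an effective charge~\cite{Grunberg} defined from an
observable does. Deur, Burkert, Chen and Korsch extracted such a charge, $\ag$,
from the Bjorken sum. They found that it stops running at low $Q^2$, and
described it with a six-parameter fit~\cite{DBCK}. Their latest extraction
reaches $Q=0.143$~GeV~\cite{DBCK22}, and lattice QCD now gives the Bjorken sum
above $Q^2\simeq0.5$~GeV$^2$~\cite{lattice}. The slope at $Q^2=0$ is fixed by
the Gerasimov-Drell-Hearn (GDH) sum rule~\cite{GDH}, and the corrections to it
are known at one loop in chiral perturbation theory
($\chi$PT)~\cite{JKO,chpt}. Forms covering all $Q^2$ come from light-front
holography~\cite{HLF,HLF25} and analytic perturbation theory~\cite{APT}. They
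disagree on how the limit $Q^2\to0$ is approached, because each assumes
different singularities in $Q^2$.

Analyticity in the photon virtuality has been studied with integral
representations of the Compton amplitude~\cite{DGS,SS} and with Feynman
graphs. Suri~\cite{Suri} observed that some Landau branch points become poles
in forward kinematics, which is the mechanism at work below.
Venkata~\cite{Venkata} recently gave an all-orders argument for cut-plane
analyticity at fixed Bjorken $x>1$. In this paper we find where the cut of
$\ag$ starts, for the physical hadron masses and to all orders, and we compute
the leading singularity there. To our knowledge both results are new. We then
derive the freezing law and a parameterization, and compare the latter with
the published data.

The coupling is defined from the inelastic Bjorken sum $\Gamma_1^{p-n}$ and the
axial charge $g_A$. The generalized GDH sum rule~\cite{JO} expresses it through
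the spin-dependent forward Compton amplitude $S_1(\nu,Q^2)$ at zero photon
energy:
\begin{equation}
\frac{\ag}{\pi}=1-\frac{6\Gamma_1^{p-n}}{g_A}
=1-\frac{3Q^2}{4g_A}\,\bar S_1^{\,p-n},\qquad
\bar S_1=S_1(0,Q^2)-\frac{4F_1G_M}{Q^2},
\label{def}
\end{equation}
where $F_1$ and $G_M$ are the Dirac and magnetic form factors. The second
equality assumes the usual unsubtracted dispersion relation in $\nu$, as does
the GDH constraint used in Refs.~\cite{DBCK,DBCK22}. We work with the last
expression. The low-energy theorem~\cite{Low,JO} states that
$\bar S_1\to-\kappa^2/M^2$ as $Q^2\to0$, where $\kappa$ is the anomalous
magnetic moment and $M$ the nucleon mass.

We compute $S_1$ in a general local hadronic theory. It contains pions of mass
$m$ and nucleons, with $0<m<M$. It may also contain mesons of mass at least
$2m$ and baryons of mass at least $M+m$. Its vertices are arbitrary
polynomials in the momenta that respect Lorentz and gauge invariance, baryon
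number, isospin, $C$, $P$ and $T$. We use dimensional regularization and
renormalize on shell. Relativistic $\chi$PT at any order, with or without
resonance fields, is such a theory. Define
\begin{equation}
\tau=\frac{m^2}{2M},\qquad h=\sqrt{m^2-\tau^2},\qquad
\sigma_0=4h^2=4m^2-\frac{m^4}{M^2},
\end{equation}
so that
\begin{equation}
\tau^2+h^2=m^2,\qquad (M-\tau)^2+h^2=M^2,\qquad \tau<M-\tau .
\label{pyth}
\end{equation}
The following two statements hold at every order of the loop expansion.

\emph{(I) $\ag$ is holomorphic in
${\cal D}=\mathbb{C}\setminus(-\infty,-\sigma_0]$, and $\ag(0)=\pi$.}

\emph{(II) As $Q^2$ decreases to $-\sigma_0$ along the real axis,}
\begin{equation}
\ag=\frac{R}{Q^2+\sigma_0}+O\big(\ln(Q^2+\sigma_0)\big),\qquad
R=-\frac{3g^2}{16g_A}\,\frac{m^6\sqrt{\sigma_0}}{M^5}\,F_\pi\,G_M^S .
\label{pole}
\end{equation}
\emph{Here $g$ is the physical pion-nucleon coupling. The full form factors
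$F_\pi$ of the pion and $G_M^S=G_M^p+G_M^n$ of the nucleon are taken at
$q^2=\sigma_0$.}

We first isolate $S_1$. Let
$T^{\mu\nu}=i\int d^4x\,e^{iqx}\langle p|TJ^\mu(x)J^\nu(0)|p\rangle$. Take the
nucleon at rest with its spin along the 2-axis, and take $q=(0,0,0,Q)$. Then
\begin{equation}
T^{01}=\tfrac12\,S_1(0,Q^2)\;\bar u\,\sla{q}\gamma^1u ,\qquad
\bar u\,\sla{q}\gamma^1u=2iMQ .
\label{T01}
\end{equation}
The normalization is that of Eq.~(\ref{def}): the tree graphs of a Dirac
particle of unit charge give $S_1=4/Q^2$. A rotation by $\pi$ about the 2-axis
shows that $T^{01}$ is odd in $Q$. Graph numerators are polynomial in $Q$, so
dividing by $Q$ creates no kinematic singularity.

Call a line a \emph{bridge} if its removal disconnects the graph. Call
\emph{blocks} the pieces left when all bridges are removed. The blocks form a
tree, and once the external legs are amputated a bridge carries $0$, $q$ or
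$p\pm q$. The first kind gives a constant. The second is a meson, which cannot
be a pion because of parity, so its pole is at $q^2\ge4m^2>\sigma_0$. The third
is a baryon, with $(p\pm q)^2=M^2-Q^2$. A nucleon then gives a pole at $Q^2=0$.
A heavier baryon gives a pole at $q^2\ge2Mm+m^2$, which exceeds $\sigma_0$
because $r^3-3r+2>0$ for $r=m/M<1$. It remains to study the blocks.

In a block, $p$ and one unit of baryon number enter at a vertex $I$ and leave
at a vertex $O$, while $q$ enters at $A$ and leaves at $B$. These vertices may
coincide, and either pair may be absent. For $\sigma=q^2>0$ the invariants are
those of the orthogonal Euclidean vectors $p=(M,0)$ and $q=(0,\sqrt\sigma)$. A
\emph{flow} assigns to each oriented line $e$ a vector
$k_e=(t_e,u_e)\in\mathbb{R}^2$, with conservation at every vertex and with
these external momenta. With Feynman parameters $\lambda_e\ge0$, the block is a
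finite sum of integrals $\int d\lambda\,P\,U^{-a}V^{-b}$. Here $P$ is a
polynomial, $U$ is the first Symanzik polynomial, and~\cite{NS,Nakanishi}
\begin{equation}
V=\sum_e\lambda_em_e^2-\min_{\rm flows}\sum_e\lambda_e|k_e|^2
=V_0(\lambda)+Q^2\,W(\lambda),\qquad W\ge0 .
\label{V}
\end{equation}
The last form holds because the $t$ and $u$ components are minimized
separately, and it gives the continuation to complex $Q^2$. Any trial flow
bounds $V$ from below. This idea goes back to Nambu and Symanzik~\cite{NS}.

We obtain a trial flow for every block from the max-flow min-cut
theorem~\cite{FF}. It states that a given amount can be sent between two
vertices, within given line capacities, if every cut separating them has at
least that total capacity. A block has no bridge, so every cut contains at
least two lines. For the $u$ component, give each line the capacity $h$. Then
$2h=\sqrt{\sigma_0}$ can be sent from $A$ to $B$. For the $t$ component, give
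baryon lines the capacity $M-\tau$ and meson lines the capacity $\tau$. A cut
between $I$ and $O$ contains a baryon line and at least one other line, so $M$
can be sent from $I$ to $O$. Thus at $\sigma=\sigma_0$ there is a flow with
\begin{equation}
|u_e|\le h,\qquad |t_e|\le M-\tau\ \ \mbox{(baryons)},\qquad
|t_e|\le\tau\ \ \mbox{(mesons)} .
\label{flow}
\end{equation}
By Eq.~(\ref{pyth}) it has $|k_e|\le m_e$ on every line. Inserting this flow,
and then its $t$ component alone, in Eq.~(\ref{V}) gives
\begin{equation}
V_0\ge\sigma_0W,\qquad V_0\ge h^2\sum_e\lambda_e .
\end{equation}
Hence $V=V_0(1+Q^2W/V_0)$ with $0\le W/V_0\le1/\sigma_0$. For $Q^2$ in a compact
subset of ${\cal D}$ and $\sum\lambda_e=1$, $V$ stays a finite distance from
the half-line $(-\infty,0]$.

Ultraviolet divergences do not affect this. In each Hepp sector, $U$ is a
monomial times a positive function, and $V_0$ and $W$ are smooth up to the
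boundary~\cite{BM}. The coefficients of the expansion about four dimensions
are convergent integrals of derivatives of the integrand with respect to the
sector variables. They are therefore holomorphic in ${\cal D}$, and so is every
block.

The same argument covers the form factors in Eq.~(\ref{def}). Take the on-shell
nucleon momenta $(M-\tau,\mp h)$. The $u$ component must carry $2h$ from the
photon vertex and deliver $h$ to each nucleon vertex, which no cut prevents.
The $t$ component can be scaled down by $(M-\tau)/M$, so that $|k_e|<m_e$ on
every line. Thus $V>0$ at $q^2=\sigma_0$. Since $V$ is again affine and
nonincreasing in $q^2$, the form factors are holomorphic in ${\cal D}$ and at
$-\sigma_0$, as is known from Refs.~\cite{NS}. The only possible singularity of
$\bar S_1$ in ${\cal D}$ is then a pole at $Q^2=0$, and the low-energy theorem
excludes it. This proves (I).

To prove (II), we classify the blocks that can be singular at
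$\sigma=\sigma_0$. In the difference $p-n$, one current is isovector and the
other isoscalar. Call a flow \emph{admissible} if $|k_e|\le m_e$ on all lines,
and call a line \emph{saturated} if equality holds. Admissible flows form a
convex set. By averaging, we can choose one whose set ${\cal L}$ of saturated
lines is saturated in all of them. Discs are strictly convex, so a line of
${\cal L}$ carries the same vector in every admissible flow, including
(\ref{flow}). It is therefore a pion with $k_e=(\pm\tau,\pm h)$ or a nucleon
with $k_e=(\pm(M-\tau),\pm h)$. If ${\cal L}$ is empty, then $V>0$ and the block
is regular at $\sigma_0$.

Suppose ${\cal L}$ is not empty. No circulation $\delta$, that is, no flow
without external momenta, can have $k_e\cdot\delta_e<0$ on all of ${\cal L}$.
Otherwise, adding a small multiple of it would leave no line saturated.
Gordan's theorem~\cite{Schrijver} states that if finitely many linear forms
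cannot be made negative together, then a nontrivial nonnegative combination of
them vanishes. So there are $\lambda_e\ge0$, supported in ${\cal L}$ and not all
zero, with $\sum\lambda_ek_e\cdot\delta_e=0$ for every circulation.
Equivalently, the vertices can be given positions $(\xi,\eta)$ in the plane
such that each line has displacement $\lambda_ek_e$. These are the Landau
equations. Choose a solution with maximal support ${\cal L}'$. Call
\emph{beads} the connected pieces left when ${\cal L}'$ is removed. Each bead
sits at a single point.

Consider a generic level of $\xi$ between its extreme values. The lines that
cross it form a cut, and all of them carry $t$ toward increasing $\xi$. The net
amount is positive, so it equals $M$ and the cut separates $I$ from $O$. The cut
then contains a baryon, and by Eq.~(\ref{pyth}) it consists of exactly one
nucleon and one pion. By conservation of $t$, the set ${\cal L}'$ is thus a
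chain of loops from $I$ to $O$, each made of a pion path and a nucleon path
with common ends.

The pion lines have slope $|d\eta/d\xi|=h/\tau$, and the nucleon lines have the
smaller slope $h/(M-\tau)$. The two paths can meet again only if the pion
reverses its direction in $\eta$. This requires a bead with two pion lines that
absorbs or emits $q$. By $G$ parity, only the isovector current can attach to
such a bead. There is consequently a single loop, and at most one block of a
graph contains such a loop. If the other end of $q$ is in the bead of $I$ or
of $O$, the loop is a \emph{triangle}. If it is on the nucleon path, the loop
is a \emph{box}. Any further beads are self-energies. They sum to full
propagators, which have simple poles of unit residue.

No other line is saturated. If ${\cal L}\ne{\cal L}'$, Gordan's theorem applied
to circulations inside the beads gives a nonzero solution of the Landau
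equations within the beads. The vectors on the loop span the plane, so real
values of $\lambda_e$ on ${\cal L}'$ can be found that close the loop. Adding a
large multiple of the first solution makes these values positive. The result
has a support larger than ${\cal L}'$, which is a contradiction.

Now let $\epsilon=(Q^2+\sigma_0)/4$ be small and positive, and scale the $u_e$
by $\sqrt{\sigma/\sigma_0}$. Write the Euclidean momentum of each line as
$l_e+ik_e$, where the $l_e$ are real four-dimensional loop momenta. The
denominators are
\begin{equation}
D_e=m_e^2-|k_e|^2+l_e^2+2i\,l_e\cdot k_e .
\end{equation}
Inside the beads their real parts are bounded below by a positive constant.
The renormalized beads and the numerators thus combine into a smooth function
$H(l)$ of the momentum $l$ of the distinguished loop. On that loop,
$D_e=\epsilon+l^2+2il\cdot k_e$, so only the neighborhood of $l=0$ can produce
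a singularity.

Split $l$ into $l_\parallel$, in the plane of $p$ and $q$, and $l_\perp$. Put
$\rho=\epsilon+l_\perp^2$. Then
$|D_e|\ge(\rho+|l_\parallel\cdot k_e|)/\sqrt2$. The $n=3$ or $4$ vectors $k_e$
are pairwise independent, so in any direction at most one of the products
$l_\parallel\cdot k_e$ is small. Rescaling $l_\parallel$ by $\rho$ gives
\begin{equation}
\int d^2l_\parallel\,\frac{|l_\parallel|^j}{\prod_e|D_e|}\le C\rho^{\,2+j-n}
\qquad(n-j\ge3).
\end{equation}
After integration over $l_\perp$, a triangle is $O(\ln\epsilon)$. In a box, the
term of $H$ linear in $l_\perp$ integrates to zero. The terms of order
$|l_\parallel|$, $l_\perp^2$ and $\epsilon$ give $O(\ln\epsilon)$. What remains
is $H(0)$ at $\epsilon=0$, times the scalar box integral. At that point all
four lines are on shell. The beads, with any meson bridges on the photon legs,
then sum to the physical coupling $g$ and the physical form factors.

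The scalar box is $i{\cal B}/16\pi^2$, with ${\cal B}=\int d\lambda\,V^{-2}$.
Let $y$ be the sum of the two nucleon parameters. Let $x$ be the sum of the
parameters of the pion and the nucleon that follow the photon vertices. With
$y_0=\tau/M$,
\begin{equation}
V=(1-y)m^2+y^2M^2-\sigma x(1-x)
=\epsilon+M^2(y-y_0)^2+\sigma\big(x-\tfrac12\big)^2 .
\end{equation}
The third parameter does not appear in $V$. Its range has length
$\min(x,y,1-x,1-y)$, which equals $y$ near $(x,y)=(\frac12,y_0)$. Therefore
\begin{equation}
{\cal B}=\frac{\pi y_0}{M\sqrt{\sigma_0}\,\epsilon}+O(1).
\label{B}
\end{equation}

At $l=0$ the pion momenta are $y_0p\pm q/2$, so the pion current is
$2y_0p^\mu F_\pi$. It contributes to $T^{01}$ only through the index 0. The
nucleon then absorbs $q$, and its momenta are $p_{1,2}=(1-y_0)p\mp q/2$. These
have no 1-component, so the on-shell nucleon vertex reduces to $G_M\gamma^1$.
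Using the Dirac equation and $\bar u\gamma^1u=0$,
\begin{eqnarray}
\bar u\gamma_5(\sla{p}_2+M)\gamma^1(\sla{p}_1+M)\gamma_5u
&=&-\bar u\big(\tau-\tfrac12\sla{q}\big)\gamma^1
\big(\tau+\tfrac12\sla{q}\big)u\nonumber\\
&=&\tau\,\bar u\,\sla{q}\gamma^1u .
\end{eqnarray}
The two pion-nucleon vertices give $2g^2$ for a charged pion. The intermediate
state is $n\pi^+$ for the proton and $p\pi^-$ for the neutron. The difference
thus contains $G_M^n+G_M^p=G_M^S$, and up to logarithms
\begin{equation}
T^{01}_{p-n}=i\,(2g^2)\,\frac{i{\cal B}}{16\pi^2}\,(2\tau F_\pi)\,
G_M^S\,\tau\,\bar u\,\sla{q}\gamma^1u .
\end{equation}
Equations~(\ref{T01}) and (\ref{B}) now give
\begin{equation}
S_1^{p-n}(0,Q^2)=-\frac{g^2}{4\pi}\,\frac{m^6}{M^5\sqrt{\sigma_0}}\,
\frac{F_\pi G_M^S}{Q^2+\sigma_0}+O(\ln\epsilon).
\end{equation}
The elastic term is regular at $-\sigma_0$, so Eq.~(\ref{def}) yields
Eq.~(\ref{pole}). This proves (II).

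With $m=139.57$~MeV and $M=938.9$~MeV, we have
$\sigma_0=0.0775$~GeV$^2=(278~{\rm MeV})^2$. For $g^2/4\pi=13.7$ and
$g_A=1.2762$, the residue is
$R=-7.1\times10^{-5}\,F_\pi G_M^S$~GeV$^2$. The product $F_\pi G_M^S$ equals
0.88 at $q^2=0$ and, empirically, is positive and of order one at $\sigma_0$.
The pole is much too weak to be seen in spacelike data, but it shows that the
threshold in (I) cannot be raised. The value $4m^2-m^4/M^2$ is familiar as a
branch point of the $\pi\pi\to N\bar N$ partial waves~\cite{Frazer}. For the
nucleon form factors it lies on the second sheet, whereas for $\ag$ it lies on
the physical one. As $M\to\infty$ the pole merges with the two-pion threshold
and its residue vanishes. This is why the heavy-baryon result~\cite{JKO} shows
only a logarithm at $Q^2=-4m^2$.

The freezing law follows at once:
\begin{equation}
\frac{\ag}{\pi}=1-sQ^2+\sum_{n\ge2}c_nQ^{2n},\qquad
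s=\frac{3(\kappa_n^2-\kappa_p^2)}{4g_AM^2},
\label{freeze}
\end{equation}
and for $R\ne0$ the radius of convergence in $Q^2$ is exactly $\sigma_0$. With
the physical proton and neutron masses, $s=0.29$~GeV$^{-2}$~\cite{lowQ}. Since
$s\neq0$, the function $\beta=Q^2d\ag/dQ^2$ is holomorphic in $\ag$ near the
fixed point, where $\beta=(\ag-\pi)+O((\ag-\pi)^2)$.

These properties are not shared by the forms cited above, however useful they
are on the real axis. The fit of Ref.~\cite{DBCK} departs from $\pi$ as
$Q^{0.84}$. The extended holographic coupling~\cite{HLF25} contains a term
$Q^4\ln Q^2$, and the Gaussian one~\cite{HLF} has no singularity at all. The
cut of the analytic coupling used in Ref.~\cite{APT} reaches $Q^2=0$. Because
$R<0$, no spectral representation of $\ag$ with a positive density can be
exact either. Finally, the polynomial fits of Ref.~\cite{lowQ}, which gave about
three times the GDH slope, extend to $Q^2=0.244$~GeV$^2\simeq3\sigma_0$. Their
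coefficients need not be those of Eq.~(\ref{freeze}).

A parameterization without this limitation is obtained from the conformal
mapping commonly used for form factors~\cite{HillPaz}. The variable
\begin{equation}
z=\frac{\sqrt{1+Q^2/\sigma_0}-1}{\sqrt{1+Q^2/\sigma_0}+1}
\end{equation}
maps ${\cal D}$ onto the unit disc. By (I),
\begin{equation}
\frac{\ag}{\pi}=1-4s\sigma_0\,z+\sum_{n\ge2}a_nz^n
\label{zexp}
\end{equation}
converges geometrically for every $0\le Q^2<\infty$. Through Eq.~(\ref{def}),
the same is true of the Bjorken sum. The anomalous threshold matters here. If
$z$ were built with $4m^2$, the pole would lie inside the disc, at
$z=-(2M-m)/(2M+m)$. The series would then diverge for
$Q^2>16M^2-4m^2\simeq14$~GeV$^2$.

As an illustration, we truncate Eq.~(\ref{zexp}) at $z^4$, with
$4s\sigma_0=0.090$. We fix one coefficient by requiring a zero at $z=1$. One
adjustable coefficient then suffices, that of $z^3$ in
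\begin{equation}
\ag\simeq\pi\,(1-z)\,(1+0.91\,z-2.5\,z^3).
\label{fit}
\end{equation}
We chose its value by inspection and evaluated Eq.~(\ref{fit}) by hand at the
39 points of Ref.~\cite{DBCK22}. Some are listed in Table~\ref{tab}. With
statistical and systematic errors added in quadrature and correlations
ignored, $\chi^2\simeq42$. The 19 EG4, 7 EG4/E97110 and 13 EG1dvcs points
contribute 25.6, 10.7 and 6.0. The data are thus compatible with the GDH slope
at this level. Equation~(\ref{fit}) is not an optimized fit. It also lacks the
perturbative logarithms and should not be used above the measured range.

\begin{table}[ht]
\caption{Equation~(\ref{fit}) and a selection of the data of
Ref.~\cite{DBCK22}, with total errors.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$Q$ (GeV) & $z$ & Eq.~(\ref{fit}) & $\ag$ measured\\ \hline
0.143 & 0.058 & 3.11 & $3.064\pm0.047$\\
0.187 & 0.093 & 3.08 & $3.016\pm0.028$\\
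0.316 & 0.204 & 2.91 & $2.929\pm0.051$\\
0.490 & 0.339 & 2.52 & $2.575\pm0.061$\\
0.775 & 0.495 & 1.82 & $1.743\pm0.071$\\
0.986 & 0.573 & 1.41 & $1.341\pm0.147$\\
1.384 & 0.671 & 0.89 & $0.874\pm0.269$\\
2.177 & 0.775 & 0.38 & $0.636\pm0.187$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Statements (I) and (II) are all-orders results in the isospin limit. They are
not a nonperturbative proof in QCD. Applying them to the measured coupling
relies on the customary assumption that the full amplitude keeps the
analyticity common to all orders of the hadronic expansion. They hold whatever
the strength of the hadronic couplings, and they rest on the mass gap. The
freezing of $\ag$ is therefore not, by itself, a test of the conformal dynamics
invoked in AdS/CFT applications.

In summary, the freezing of $\ag$ seen at Jefferson Lab holds to all orders of
the hadronic loop expansion, and it proceeds in integer powers of $Q^2$. The
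coupling is holomorphic up to the anomalous threshold
$4m_\pi^2-m_\pi^4/M_N^2$. There it has a pole whose residue is fixed by
$g_A$, the pion-nucleon coupling and two elastic form factors. This determines
the range of the low-$Q^2$ expansion. It also replaces assumed functional forms
for $\ag$ and the Bjorken sum by a series that converges at all spacelike
$Q^2$.

\begin{thebibliography}{99}
\bibitem{Grunberg} G. Grunberg, Phys. Lett. B {\bf 95}, 70 (1980).
\bibitem{DBCK} A. Deur, V. Burkert, J.~P. Chen and W. Korsch, Phys. Lett. B
{\bf 665}, 349 (2008); see also {\bf 650}, 244 (2007).
\bibitem{DBCK22} A. Deur, V. Burkert, J.~P. Chen and W. Korsch, Particles
{\bf 5}, 171 (2022), Table I.
\bibitem{lattice} J.~A. Crawford \emph{et al.}, arXiv:2610.10006.
\bibitem{GDH} S.~B. Gerasimov, Sov. J. Nucl. Phys. {\bf 2}, 430 (1966);
S.~D. Drell and A.~C. Hearn, Phys. Rev. Lett. {\bf 16}, 908 (1966).
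\bibitem{JKO} X. Ji, C.-W. Kao and J. Osborne, Phys. Lett. B {\bf 472}, 1
(2000).
\bibitem{chpt} V. Bernard, E. Epelbaum, H. Krebs and U.-G. Mei{\ss}ner, Phys.
Rev. D {\bf 87}, 054032 (2013); J.~M. Alarc\'on, F. Hagelstein, V. Lensky and
V. Pascalutsa, Phys. Rev. D {\bf 102}, 114026 (2020).
\bibitem{HLF} S.~J. Brodsky, G.~F. de T\'eramond and A. Deur, Phys. Rev. D
{\bf 81}, 096010 (2010).
\bibitem{HLF25} G.~F. de T\'eramond \emph{et al.}, arXiv:2505.19545.
\bibitem{APT} I.~R. Gabdrakhmanov \emph{et al.}, arXiv:2404.01873;
arXiv:2612.08802.
\bibitem{DGS} S. Deser, W. Gilbert and E.~C.~G. Sudarshan, Phys. Rev.
{\bf 117}, 266 (1960).
\bibitem{SS} I.~L. Solovtsov and D.~V. Shirkov, arXiv:hep-ph/9909305.
\bibitem{Suri} A. Suri, Phys. Rev. D {\bf 4}, 570 (1971).
\bibitem{Venkata} A. Venkata, arXiv:2603.21779, Appendix A.
\bibitem{JO} X. Ji and J. Osborne, arXiv:hep-ph/9905410, Eqs. (14)--(17).
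\bibitem{Low} F.~E. Low, Phys. Rev. {\bf 96}, 1428 (1954); M. Gell-Mann and
M.~L. Goldberger, Phys. Rev. {\bf 96}, 1433 (1954).
\bibitem{NS} Y. Nambu, Nuovo Cim. {\bf 9}, 610 (1958); K. Symanzik, Prog.
Theor. Phys. {\bf 20}, 690 (1958).
\bibitem{Nakanishi} N. Nakanishi, \emph{Graph Theory and Feynman Integrals}
(Gordon and Breach, 1971).
\bibitem{FF} L.~R. Ford and D.~R. Fulkerson, Canad. J. Math. {\bf 8}, 399
(1956).
\bibitem{BM} P. Breitenlohner and D. Maison, Commun. Math. Phys. {\bf 52}, 11
(1977).
\bibitem{Schrijver} A. Schrijver, \emph{Theory of Linear and Integer
Programming} (Wiley, 1986), Chap. 7.
\bibitem{Frazer} W.~R. Frazer and J.~R. Fulco, Phys. Rev. {\bf 117}, 1603
(1960).
\bibitem{lowQ} A. Deur \emph{et al.}, Phys. Lett. B {\bf 825}, 136878 (2022).
\bibitem{HillPaz} R.~J. Hill and G. Paz, Phys. Rev. D {\bf 82}, 113005 (2010).
\end{thebibliography}

\end{document}
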